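# Interaction induced merging of Dirac points in a non-Abelian optical lattice beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a half-filled Fermi gas with on-site interaction $V$ in a square optical lattice with an SU(2) gauge field, where mean-field theory predicts that repulsion merges the Dirac points. We show that the in-plane magnetization behind this prediction has no long-range order at any $V$. We then prove that the merging does take place once a transverse field $h$ is applied. For weak interaction we control the many-body ground state uniformly across the transition and find an analytic critical line $h_c(V)=2t-JV/2+O(V^2/t)$, with $J\approx0.68$. As $V$ rises through this line, the Dirac points approach each other as $(V_c-V)^{1/2}$ and fuse into hybrid points. Beyond it the many-body spectrum has a gap proportional to $V-V_c$.

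---

The Dirac points of graphene [1] are robust because each carries a winding number and can disappear only by meeting a partner. When two of them meet, the dispersion becomes linear in one direction and quadratic in the other, and beyond this hybrid point a gap opens [2]. Ultracold fermions in a tunable honeycomb lattice have displayed the whole process [3], and the subject is reviewed in Ref. [4].

A non-Abelian gauge field produces Dirac points already on the square lattice [5]. Wang and Fu [6] proposed that on-site repulsion could merge them, and obtained the threshold $V=5.88t$ from a mean-field theory with a uniform in-plane magnetization. Interaction induced merging has since been studied at first order in perturbation theory [7] and by perturbative renormalization [8]. Monte Carlo work on the present model, which is equivalent to the $\pi$-flux Hubbard model, finds a spin-vortex insulator at strong coupling instead [9]. Rigorous results cover separated Dirac cones [10] and two-dimensional transitions whose critical dispersion is conical [11]. The closest to ours is Mastropietro's construction of the two-point function through the merging of Weyl points in three dimensions, with the nodes held fixed by a counterterm [12]. The general theorems on the many-body spectral gap require a gapped free system [13].

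In this article we prove that the interaction merges Dirac points in two dimensions. To our knowledge this has not been established before in any two-dimensional model. The problem is closer to marginal than in Ref. [12], since the effective coupling at the hybrid point decreases with energy as $\epsilon^{1/2}$ rather than $\epsilon^{3/2}$. We work directly with the bare parameters and obtain the critical line, its exponents and the spectral gap of the insulator. The gap is opened by the interaction in a system that would otherwise be gapless.

We consider two-component fermions $c_{\mathbf r}=(c_{\mathbf r\uparrow},c_{\mathbf r\downarrow})^T$ on an $L\times L$ lattice, with $L$ a multiple of 4 and antiperiodic boundary conditions. The Hamiltonian is

$$
H=-t\sum_{\mathbf r}\big(c^\dagger_{\mathbf r}U_xc_{\mathbf r+\hat x}+c^\dagger_{\mathbf r}U_yc_{\mathbf r+\hat y}+{\rm H.c.}\big)-hM_x+V\sum_{\mathbf r}\big(n_{\mathbf r\uparrow}-\tfrac12\big)\big(n_{\mathbf r\downarrow}-\tfrac12\big), \tag{1}
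$$

where $U_x=i\sigma_y$, $U_y=i\sigma_x$ and $M_a=\sum_{\mathbf r}c^\dagger_{\mathbf r}\sigma_ac_{\mathbf r}$. At $h=0$ this is the half-filled model of Ref. [6], at the fluxes $\Phi_\alpha=\Phi_\beta=\pi/2$ where the merging was predicted. We set $2t=1$ unless $t$ is shown.

In the noninteracting limit the inverse Green function is $D_{1-h}$, where $q=k_y-\pi/2$ and

$$
D_\mu=-i\omega+\mathcal H_\mu,\qquad \mathcal H_\mu=\sin k_x\,\sigma_y+(\mu-1+\cos q)\,\sigma_x . \tag{2}
$$

The bands of $\mathcal H_\mu$ are $\pm E_\mu$, with $E_\mu^2=\sin^2k_x+(\mu-1+\cos q)^2$. For $0<\mu<2$ there are four Dirac points, at $k_x=0,\pi$ and $\cos q=1-\mu$. They merge in pairs at $\mu=0$, and for $\mu<0$ the lowest excitation costs $|\mu|$.

We establish two statements for the interacting gas. The first excludes the order assumed in Ref. [6].

**(A)** *For $h=0$, every real $V$ and every temperature, including the zero-temperature limit,*

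$$
\langle M_x^2\rangle\le L^3,\qquad \langle M_y^2\rangle\le L^3 . \tag{3}
$$

The second is the main result. Let $G(\omega,\mathbf k)$ be the $L\to\infty$ limit of the ground-state Green function at imaginary frequency. Let ${\rm gap}_L$ be the distance between the two lowest eigenvalues of $H$ on the whole Fock space. Write $x_+=\max(x,0)$ and

$$
J=\int\frac{d^2k}{(2\pi)^2}\,\frac{1-\cos q}{E_0(\mathbf k)}\approx0.68 .
$$

**(B)** *Fix $\theta,\lambda\in(0,\frac12)$. There are constants $V_0,C>0$ and a function*

$$
h_c(V)=1-\tfrac12JV+O(V^2), \tag{4}
$$

*analytic for $|V|<V_0$ and real for real $V$, such that the following holds for all real $|V|<V_0$ and $0\le h\le2$. The ground state is unique and half filled. There are real numbers $\mu,Z_0,Z_1,Z_2$ such that $G$ exists wherever $E_\mu(\mathbf k)\ne0$, and*

$$
G^{-1}=-iZ_0\omega+Z_1\sin k_x\,\sigma_y+Z_2(\mu-1+\cos q)\,\sigma_x+R, \tag{5}
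$$

$$
|R|\le C|V|(\omega^2+E_\mu^2)^{\frac{1+\theta}2},\qquad |Z_a-1|\le C|V|,\qquad |\mu-(h_c-h)|\le C|V|\,|h_c-h| . \tag{6}
$$

*Moreover,*

$$
(1-2\lambda)(h-h_c)_+\le\liminf_{L\to\infty}{\rm gap}_L\le\limsup_{L\to\infty}{\rm gap}_L\le(1+2\lambda)(h-h_c)_+ . \tag{7}
$$

The constants do not depend on the distance from the critical line, so $V$ may be much larger than $|1-h|$.

Statement (A) follows from reflection positivity. Zhang and Paul have used positivity in a similar way to exclude stripe order in the $J_1$-$J_2$ Heisenberg model [15]. The known substitution [9] $c_{\mathbf r}=(-i\sigma_y)^x(-i\sigma_x)^yf_{\mathbf r}$ makes the hopping real and spin independent. The flux is $\pi$ through every plaquette and through both noncontractible loops. The magnetization of row $y$ becomes $m_y=\sum_x(-1)^xf^\dagger_{\mathbf r}\sigma_xf_{\mathbf r}$.

Cut the torus into rows $1,\dots,L/2$ and their mirror images. Let $\Theta$ be the antilinear map $f_{(x,y)}\to f^\dagger_{(x,1-y)}$. Suppose that the hopping across the cuts is positive and that $\Theta$ exchanges the Hamiltonians of the two halves. Lieb's lemma [14] then gives $\langle X\Theta(X)\rangle\ge0$ for every even operator $X$ in one half. Reflecting one half of our lattice in this way gives flux $\pi$ in all plaquettes, and the sign $(-1)^{L/2-1}=-1$ around the loop crossing the cuts. These are our fluxes, so the hypotheses hold after changing the signs of some $f_{\mathbf r}$, which leaves $m_y$ unchanged.

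Now $\Theta(m_y)=-m_{1-y}$. Put $p(n)=\langle m_ym_{y+n}\rangle$. The choices $X=m_1$, $X=m_{L/2}$ and $X=m_n+m_{n+1}$ with $1\le n<L/2$ give

$$
p(1)\le0,\qquad p(L-1)\le0,\qquad p(2n-1)+2p(2n)+p(2n+1)\le0 .
$$

Their sum is $2\sum_{n=1}^{L-1}p(n)\le0$. Hence $\langle M_x^2\rangle\le Lp(0)\le L^3$. Columns give the same bound for $M_y$, which proves (A).

We now turn to (B). The method is the fermionic multiscale expansion [10–12,16], with the self-energy moved into the propagator at each step as in Ref. [17]. Two choices are important here. The cutoffs act only on spatial momenta, which preserves exponential decay in time and gives access to the spectrum. They also follow the moving Dirac points, so one induction covers the semimetal, the hybrid point and the insulator.

We begin at inverse temperature $\beta$, use $q$ as the Fourier variable, and regularize with $\phi(\omega)=(1-|\omega|/\Lambda)_+$. The correlations are then given by a finite Grassmann integral with

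$$
P_0=\phi D_{1-h}^{-1},\qquad \mathcal V_0=\frac V2\int d\tau\sum_{\mathbf r}(\bar\psi\psi)^2
$$

as covariance and interaction. In time, $\phi$ acts by convolution with the Fejér probability density. As $\Lambda\to\infty$ the covariance therefore tends boundedly to the exact one. At equal times it tends to the mean of the one-sided limits, which is the ordering in Eq. (1). The unnormalized perturbation series is dominated through the determinant bound given below, so this limit reproduces the correlations of $H$. Limits are always taken in the order $\Lambda,\beta,L$.

The covariance and the interaction are invariant under five substitutions:

- $(\psi,\bar\psi)\to(\sigma_x\psi,\bar\psi\sigma_x)$ with $x\to-x$;
- $y\to-y$;
- $(\psi,\bar\psi)\to(-1)^x(\sigma_x\psi,\bar\psi\sigma_x)$;
- $(\psi,\bar\psi)\to i(\sigma_z\psi,\bar\psi\sigma_z)$ with $\tau\to-\tau$;
- $(\psi,\bar\psi)\to i(\sigma_x\bar\psi^T,\psi^T\sigma_x)$ with $(\tau,\mathbf r)\to-(\tau,\mathbf r)$.

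Our cutoffs respect them, so every quadratic kernel below has the form

$$
-id_0+d_1\sigma_y+d_2\sigma_x . \tag{8}
$$

Here $d_0$ is odd in $\omega$, and $d_1$ changes sign under $k_x\to-k_x$ and under $k_x\to k_x+\pi$. Otherwise the $d_a$ are unchanged by these three operations and by $q\to-q$. For real $h,V$ the kernels are real in position space, so the $d_a$ are real.

To define the scales, fix $b$ with $512\sqrt{2/b}\le b^{-\theta}$ and put $\epsilon_j=b^{-j}$. Let $\delta\le\lambda/(32b)$ be a small constant. We shall choose real numbers $\mu_j$ with $|\mu_0-(1-h)|<\delta$ and $|\mu_{j+1}-\mu_j|\le2\delta\epsilon_j$. The width of scale $j$ in the $q$ direction is $\kappa_j=\epsilon_j/\sqrt{\epsilon_j+|\mu_j|}$. For $j>i$,

$$
|\mu_j-\mu_i|\le4\delta\epsilon_i\le\epsilon_{i+1}/8,\qquad \kappa_j^2/\kappa_i^2\le2\epsilon_j/\epsilon_i . \tag{9}
$$

Let $\chi$ be a smooth decreasing function, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set $\chi_0=1$ and $\chi_{j+1}=\chi(E_{\mu_j}/\epsilon_{j+1})$. Then $\chi_j\chi_{j+1}=\chi_{j+1}$, and $\chi_j-\chi_{j+1}$ is supported in the shell $\epsilon_{j+1}\le E_{\mu_j}\le4\epsilon_j$. Let $\zeta_j\ge0$ be a fixed smooth function of $E_{\mu_j}/\epsilon_j$, equal to 1 on this shell and supported in $\epsilon_{j+1}/2\le E_{\mu_j}\le5\epsilon_j$. The reference propagator is $\Gamma_j=\zeta_jD_{\mu_j}^{-1}$.

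Kernels, which may be measures in time, are estimated with the weight

$$
w_j(\tau,\mathbf r)=(1+|\mathbf r|_j)^4\,e^{(\rho+\lambda\epsilon_{j+1}/8)|\tau|},\qquad |\mathbf r|_j=\epsilon_j|x|+\kappa_j|y|, \tag{10}
$$

where distances are taken on the torus. The number $\rho\ge0$ is arbitrary, subject to $E_{\mu_j}-\rho\ge\lambda\epsilon_{j+1}/4$ on the support of every $\zeta_j$. We take $\rho=0$ until we come to the gap. The norm $\|f\|_j$ is the $w_j$-weighted $L^1$ norm of the space-time kernel of $f$, summed over matrix entries. It is submultiplicative and decreases with $j$. For large $\Lambda$, multiplication by $\phi$ at most doubles it. From now on $C$ denotes constants depending only on $\theta$ and $\lambda$.

Put $q_j=\arccos(1-(\mu_j)_+)$. On the set $E_{\mu_j}\le5\epsilon_j$ we have

$$
|\sin k_x|\le5\epsilon_j,\qquad \big||q|-q_j\big|\le C\kappa_j,\qquad |q|\le C\epsilon_j/\kappa_j .
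$$

Indeed, if $|\mu_j|\le20\epsilon_j$, then $|q|$ and $q_j$ are at most $C\sqrt{\epsilon_j}$. Otherwise the set is empty or $|\sin q|\asymp\sqrt{\mu_j}$ on it. Since $\kappa_j^2\le\epsilon_j$, the rescaled derivatives $(\epsilon_j\partial_{k_x})^n(\kappa_j\partial_q)^{n'}\mathcal H_{\mu_j}$ are $O(\epsilon_j)$ there.

Consider a function of $\mathbf k$ supported in this set, with bounded rescaled derivatives up to order eight. Integration by parts bounds its kernel by $C\epsilon_j\kappa_j(1+|\mathbf r|_j)^{-8}$, so its norm is at most $C$. We apply this to the cutoffs and to the time kernel of $\Gamma_j$, which is $\pm\zeta_je^{-|\tau|E_{\mu_j}}$ times a band projector. Passing to finite $\beta,L$ antiperiodizes the kernels and does not increase the norms. Using also $i\omega\Gamma_j=\mathcal H_{\mu_j}\Gamma_j-\zeta_j$, we obtain

$$
\|\Gamma_j\|_j\le C/\epsilon_j,\qquad \|\omega\Gamma_j\|_j+\|\chi_j\|_j+\|\chi_{j+1}\|_j\le C . \tag{11}
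$$

We say that a covariance $g$ has determinant bound $\gamma$ if

$$
\big|\det[\langle e_a,e'_{a'}\rangle\,g(z_a,z'_{a'})]_{a,a'\le n}\big|\le\gamma^{2n}
$$

for all $n$, all unit vectors $e_a,e'_{a'}$ and all space-time-spin points $z_a,z'_{a'}$. For $\Gamma_j$ this determinant is a time-ordered expectation, in a free Gibbs state, of $2n$ fermion operators with squared norm $L^{-2}\sum_{\mathbf k}\zeta_j$. Hölder's inequality for traces bounds it by the product of the norms [18]. If $\zeta_j$ is nonzero at an allowed momentum, then $5\epsilon_j\ge\sin(\pi/L)$. Counting momenta then gives $\gamma^2\le C\epsilon_j\kappa_j$. By multilinearity in the rows, replacing $\Gamma_j$ by $f\Gamma_j$ multiplies $\gamma^2$ by at most $\|f\|_j$.

The integration proceeds as follows. Write $\mathbb E_g$ for Gaussian convolution with covariance $g$. Given $P_j$ and $\mathcal V_j$, put $P_j'=\chi_{j+1}P_j$ and $g_j=P_j-P_j'$, and define

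$$
-\log\mathbb E_{g_j}e^{-\mathcal V_j}={\rm const}+\bar\psi s_j\psi+\mathcal V_{j+1},\qquad P_{j+1}=(1+P_j's_j)^{-1}P_j' , \tag{12}
$$

where $\mathcal V_{j+1}$ contains all terms of degree four or more. With $S_i=\phi s_i$ and $S_{-1}=0$, the second equation is solved by

$$
P_j=\chi_j\phi K_j^{-1},\qquad K_j=D_{1-h}+\sum_{i<j}S_i-(1-\chi_j)S_{j-1}. \tag{13}
$$

We extend $S_i$ to continuous $(\omega,\mathbf k)$ by Fourier transforming its kernel over the symmetric fundamental domain, with half weight on the boundary. This preserves Eq. (8). At $\omega=0$, $\cos q=1-\mu_+$ and either $k_x=0$ or $k_x=\pi$, the extension therefore equals $\xi_i(\mu)\sigma_x$ for one scalar $\xi_i(\mu)$. We call $\mu_j$ *admissible* if

$$
|F_j(\mu_j)-\mu_j|<\delta\epsilon_j,\qquad F_j(\mu)=1-h+\sum_{i<j}\xi_i(\mu). \tag{14}
$$

The central estimate is that, for small $V$, admissibility of $\mu_0,\dots,\mu_j$ implies

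$$
\|s_j\|_j\le C|V|\epsilon_j^{1+\theta}. \tag{15}
$$

We prove it by induction on $j$, allowing $h$ and $V$ to be complex.

The first part of the induction shows that the earlier self-energies barely change the propagator. We claim that for $i<j$

$$
\big\|\Gamma_j[S_i-\xi_i(\mu_j)\sigma_x]\big\|_j\le C\|S_i\|_i/\epsilon_i . \tag{16}
$$

The support of $\Gamma_j$ has one part near $k_x=0$ and one near $k_x=\pi$. They are treated alike, and we keep the first. Since $S_i$ is even in $q$, the bracket is the integral of its kernel against

$$
(e^{i\omega\tau}-1)e^{-ik_xx}\cos qy+f,\qquad f=e^{-ik_xx}\cos qy-\cos q_jy .
$$

It suffices to bound the norm of $\Gamma_j$ times each term by $Cw_i(\tau,\mathbf r)/\epsilon_i$. There are three estimates.

- For the first term, write $e^{i\omega\tau}-1=i\omega\int_0^\tau e^{i\omega\tau'}d\tau'$. Equation (11) gives the bound $C|\tau|w_j\le Cw_i/\epsilon_i$.
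- For $f$ with $|\mathbf r|_j\ge1$, translating the kernel gives the bound $C|\mathbf r|_j^4/\epsilon_j$. By Eq. (9) this is at most $C\epsilon_j|\mathbf r|_i^4/\epsilon_i^2\le Cw_i/\epsilon_i$.
- For $f$ with $|\mathbf r|_j<1$, use $|\partial_q\cos qy|\le\min(|y|,|q|y^2)$. On the support, $f$ and its rescaled derivatives are bounded by $C[\epsilon_j|x|+\min(\kappa_j|y|,\epsilon_jy^2)]$. If $|\mu_i|\le2\epsilon_i$, then $\epsilon_i\le3\kappa_i^2$. Otherwise $\kappa_j/\kappa_i\le\sqrt3\,\epsilon_j/\epsilon_i$. In both cases the bound is at most $C(\epsilon_j/\epsilon_i)w_i$, and the argument for Eq. (11) supplies the remaining factor $C/\epsilon_j$.

This proves Eq. (16).

Now set $Y_j=K_j-D_{\mu_j}$, that is,

$$
Y_j=[F_j(\mu_j)-\mu_j]\sigma_x+\sum_{i<j}[S_i-\xi_i(\mu_j)\sigma_x]-(1-\chi_j)S_{j-1}.
$$

Equations (11), (14) and (16), with the induction hypothesis, give $\|\Gamma_jY_j\|_j\le C\delta+C|V|$. The first constant comes from Eq. (11) alone. We can thus fix $\delta$ so that this norm is at most $\frac12$ for small $V$. Then

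$$
g_j=(\chi_j-\chi_{j+1})\phi\,(1+\Gamma_jY_j)^{-1}\Gamma_j .
$$

Consequently $2\|g_j\|_j\le\alpha_j$ and $g_j$ has determinant bound $\gamma_j$, where

$$
\alpha_j=a_0/\epsilon_j,\qquad \gamma_j^2=a_0\epsilon_j\kappa_j,
$$

and $a_0$ depends only on $b$ and $\lambda$.

The second part of the induction bounds the new interaction. Let $\mathcal V$ have antisymmetric kernels $u_m$ of degree $m$. Let $|u_m|_j$ be the weighted $L^1$ norm with one space-time point fixed and all discrete indices summed. The weight is the largest value of $w_j$ over pairs of points. Put $\|\mathcal V\|_{j,a}=\sum_{m\ge2}a^m|u_m|_j$.

We use the Brydges–Battle–Federbush formula [16]. It writes the $n$th cumulant of $\mathcal V$ as a sum over trees on $n$ vertices. Each tree line contracts two fields with $g_j$. The other contracted fields form a determinant of the type defined above, averaged with a probability measure.

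The weight of a tree is at most the product of the weights of its vertices and lines. Each line thus costs $\alpha_j$. In the norm with $a=\gamma_j$, a vertex of degree $m$ with $d$ tree lines costs $|u_m|_j(2\gamma_j)^{m-d}m!/(m-d)!$. There are $(n-2)!/\prod_a(d_a-1)!$ trees with given degrees, and

$$
\sum_dd\binom md\gamma_j^d(2\gamma_j)^{m-d}\le(4\gamma_j)^m .
$$

The $n$th term of the logarithm in Eq. (12) therefore has norm at most $v_j^{n-1}\|\mathcal V_j\|_{j,4\gamma_j}$, where

$$
v_j=\alpha_j\gamma_j^{-2}\|\mathcal V_j\|_{j,4\gamma_j}.
$$

If $v_j\le\frac12$, the series converges and its norm is at most $2\|\mathcal V_j\|_{j,4\gamma_j}$. Its quadratic part obeys $\|s_j\|_j\le2v_j/\alpha_j$. The rest has degree at least four, so changing $a$ from $\gamma_j$ to $4\gamma_{j+1}$ gains a factor $(4\gamma_{j+1}/\gamma_j)^4$. By Eq. (9),

$$
v_{j+1}\le512\,\frac{\kappa_{j+1}}{\kappa_j}\,v_j\le b^{-\theta}v_j . \tag{17}
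$$

Since $v_0\le C|V|$, this proves Eq. (15).

For real parameters an admissible choice always exists. To see this, write $\cos qy=T_{|y|}(u)$, with $u=\cos q$ and $T_n$ the Chebyshev polynomial. For $|u|\le1$ and $|u-1+\mu_i|\le4\epsilon_i$ we have

$$
|T^{(n)}_{|y|}(u)|\le C\epsilon_i^{-n}(1+\kappa_i|y|)^{2n},\qquad n=1,2. \tag{18}
$$

If $|\mu_i|\le16\epsilon_i$, this follows from Markov's bound $|T^{(n)}_{|y|}|\le y^{2n}$. Otherwise $1-u^2\ge\mu_i/C$, and it follows from $|T^{(n)}_{|y|}|\le2|y|^n(1-u^2)^{-n/2}$.

Hence $\xi_i$ has Lipschitz constant $C|V|\epsilon_i^\theta$ for $|\mu-\mu_i|\le\epsilon_i/2$. We take $\mu_0=0$ if this is admissible, and $\mu_0=1-h$ otherwise. We keep $\mu_{j+1}=\mu_j$ if this is admissible, and otherwise put $\mu_{j+1}=F_{j+1}(\mu_j)$. In the latter case

$$
|\mu_{j+1}-\mu_j|\le2\delta\epsilon_j,\qquad |F_{j+1}(\mu_{j+1})-\mu_{j+1}|\le C|V|\delta\epsilon_j<\delta\epsilon_{j+1}.
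$$

The inverses in Eqs. (12) and (13) also exist. Indeed $K_j^\dagger K_j=d_0^2+d_1^2+d_2^2$, and Eq. (15) with the oddness of $d_0$ gives $|d_0-\omega|\le C|V||\omega|$.

For fixed $\mu_0,\dots,\mu_j$, the kernels converge as $\Lambda,\beta,L\to\infty$. Inductively, $g_j$ converges in $L^1$ and boundedly pointwise. Each term of the tree series then converges in total variation by dominated convergence, and the series is uniformly summable. We choose the $\mu_j$ for this limiting flow. Since the inequality (14) is strict, any finite part of the sequence is admissible for large finite systems, where we continue it by the rule above. The limit of the sequence satisfies

$$
\mu_\infty=1-h+\sum_i\xi_i(\mu_\infty). \tag{19}
$$

We can now compute the Green function. Completing the square at each step, the generating functional with sources $\eta,\bar\eta$ is proportional to

$$
e^{\bar\eta Q_j\eta}\,\big(\mathbb E_{P_j}e^{-\mathcal V_j}\big)(\bar\eta\bar A_j,A_j\eta). \tag{20}
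$$

Here $Q_0=A_0=\bar A_0=P_0$, and

$$
A_{j+1}=(1+P_j's_j)^{-1}A_j,\qquad \bar A_{j+1}=\bar A_j(1+s_jP_j')^{-1},\qquad Q_{j+1}=Q_j-\bar A_js_jA_{j+1}.
$$

Because $|\sin k_x|\ge\sin(\pi/L)$, we have $P_n=0$ for some $n$ bounded in terms of $L$. The two-point function is then $Q_n$.

Fix $\mathbf k$, and let $l$ be the last index with $\chi_l(\mathbf k)=1$. For $j<l$ we have $P_j'=P_j$, so $Q_l=A_l=\bar A_l=P_l$. At this momentum $\zeta_l=1$, and $P_l=\phi(1+\Gamma_lY_l)^{-1}\Gamma_l$ is bounded by $C/\epsilon_l$. For $j>l$ we have $P_j'=0$. Therefore

$$
Q_n=P_l-P_l\Sigma P_l,\qquad |\Sigma|\le C|V|\epsilon_l^{1+\theta}.
$$

The contributions of late scales are uniformly small by Eq. (15), so the limit $G$ exists. Since $E_{\mu_\infty}\ge\epsilon_{l+1}/2$, inversion gives

$$
G^{-1}=D_{1-h}+\sum_is_i+O\big(|V|E_{\mu_\infty}^{1+\theta}\big). \tag{21}
$$

By symmetry we may take $|k_x|\le\pi/2$. Expand each $s_i$ to first order in $(\omega,k_x,u)$ about $(0,0,u_*)$, where $u_*=1-(\mu_\infty)_+$. By Eq. (8) the Taylor polynomial is

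$$
-iz_{0i}\omega+z_{1i}k_x\sigma_y+[\xi_i(\mu_\infty)+z_{2i}(u-u_*)]\sigma_x .
$$

If $s_i\ne0$, then $\mu_i\ge-3\epsilon_i$ and hence $|u_*-1+\mu_i|\le3\epsilon_i$. Equations (15) and (18) then give $|z_{ai}|\le C|V|\epsilon_i^\theta$.

Put $\varrho^2=\omega^2+E_{\mu_\infty}^2$, so that $|\omega|$, $|u-u_*|$ and $2|k_x|/\pi$ are at most $\varrho$. For $\varrho\le\epsilon_i$, Eq. (18) bounds the Taylor remainder by $C\|s_i\|_i(\varrho/\epsilon_i)^2$. For $\varrho>\epsilon_i$, bounding the function and the polynomial separately gives $C\|s_i\|_i\varrho/\epsilon_i$. The sum over $i$ is at most $C|V|\varrho^{1+\theta}$.

Set $Z_a=1+\sum_iz_{ai}$. Put $\mu=\mu_\infty$ if $\mu_\infty\ge0$, and $\mu=\mu_\infty/Z_2$ otherwise. Equations (19) and (21) now give Eq. (5) and the first two bounds of Eq. (6).

To locate the transition, we run the limiting flow with all $\mu_j=0$ and complex $h,V$. Admissibility then reads $|\nu_j|<\delta\epsilon_j$, where $\nu_j=F_j(0)$. We show inductively that the fields admissible through step $j$ are parametrized as $h=h_j(\nu_j,V)$, with $h_j$ analytic for $|\nu_j|<\delta\epsilon_j$ and $|V|<V_0$. The start is $h_0=1-\nu_0$.

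In this parametrization $\nu_{j+1}=\nu_j+\xi_j$, where $\xi_j$ is analytic and bounded by $C|V|\epsilon_j^{1+\theta}$. Cauchy's estimate gives $|\partial\xi_j/\partial\nu_j|\le C|V|\epsilon_j^\theta$ on the disc of half the radius. Any $\nu_j$ that leads to $|\nu_{j+1}|<\delta\epsilon_{j+1}$ lies in this smaller disc. By the contraction principle, each such $\nu_{j+1}$ has exactly one preimage, which depends analytically on $(\nu_{j+1},V)$. This defines $h_{j+1}$, and gives

$$
\partial_\nu h_j=-1+O(V),\qquad |h_{j+1}(0,V)-h_j(0,V)|\le C|V|\epsilon_j^{1+\theta}.
$$

Thus $h_c(V)=\lim_jh_j(0,V)$ is analytic, and real for real $V$. As long as the flow is admissible,

$$
h_c-h=[1+O(V)]\nu_j+O(|V|\epsilon_j). \tag{22}
$$

Now take real parameters. If zero is admissible at every step, then $h=h_c$ and $\mu_\infty=0$. Otherwise let $n$ be the first step at which $|\nu_n|\ge\delta\epsilon_n$, so that errors of order $|V|\epsilon_{n-1}$ are $O(V)\nu_n$. Equation (22) at step $n-1$ gives $h_c-h=[1+O(V)]\nu_n$. For $n=0$ this follows directly from $h_c=1+O(V)$. Equation (19) and the Lipschitz bound give

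$$
\mu_\infty=\nu_n+O(V)\mu_\infty+O(|V|\epsilon_n).
$$

Hence $\mu_\infty=[1+O(V)](h_c-h)$, which completes Eq. (6).

To first order in $V$, the $s_i$ are tadpoles. At $h=1$ their covariances add up to $D_0^{-1}$, whose equal-time value at $\mathbf r=0$ is $-\frac J2\sigma_x$. Therefore $\sum_i\xi_i=-JV/2+O(V^2)$, and Eq. (4) follows.

It remains to bound the gap. At fixed $L$ the logarithm of Eq. (20) ends as

$$
\bar\eta Q_n\eta-\mathcal V_n(\bar\eta\bar A_n,A_n\eta).
$$

The kernels of $\mathcal V_n$ are integrable against $e^{\rho'|\tau|}$, with $\rho'=\rho+\lambda\epsilon_n/8$. At each of the finitely many momenta, $Q_n$, $A_n$ and $\bar A_n$ are obtained from $\Gamma_l$ by convolution with measures that are integrable against the same weight. Every connected function therefore decays at rate $\rho'$ in the separation of any two of its times, uniformly in $\beta$ and $\Lambda$.

Expanding arbitrary operators $X,X'$ in monomials and letting $\Lambda,\beta\to\infty$, we obtain

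$$
|\langle X(\tau)X'\rangle-\langle X\rangle\langle X'\rangle|\le C_{L,X,X'}\,e^{-\rho'\tau}.
$$

As in Ref. [13], this implies a unique ground state and ${\rm gap}_L\ge\rho'$. If the ground state were degenerate, a rank-one projector inside the ground space would violate the bound. So would a transition operator to any level with excitation energy below $\rho'$. The antiunitary particle-hole symmetry $c\to\sigma_zc^\dagger$ then forces half filling.

If $\mu_\infty<0$, the cutoff $\chi_n$ vanishes identically for some $n$ independent of $L$. Large systems can then use the limiting sequence $\mu_j$ throughout. We repeat the estimates for this same flow with $\rho=(1-\lambda)|\mu_\infty|$. This value is allowed, because $E_{\mu_j}\ge|\mu_\infty|-4\delta\epsilon_j$ implies

$$
E_{\mu_j}-\rho\ge\lambda\epsilon_{j+1}/2-4\delta\epsilon_j\ge\lambda\epsilon_{j+1}/4
$$

on the support of $\zeta_j$. This gives the lower bound in Eq. (7).

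For the upper bound, the Lehmann representation shows that the finite-volume Green function at $\omega=0$ has norm at most $1/{\rm gap}_L$. Hence $\limsup{\rm gap}_L\le(1+C|V|)E_\mu(\mathbf k)$ whenever $E_\mu(\mathbf k)\neq0$. The infimum of $E_\mu$ is $(-\mu)_+$. After reducing $V_0$ if necessary, this completes the proof of (B).

To see what these results mean for the gas, fix $h$ slightly below $2t$, so that the free system has four Dirac points. By Eq. (4), $h_c$ is strictly decreasing at weak coupling. There is thus exactly one transition in this range, at

$$
V_c=\frac2J(2t-h)+O\big((2t-h)^2/t\big). \tag{23}
$$

For $V<V_c$ the Dirac points persist, with weight $1/Z_0$. The distance $2\arccos(1-\mu)$ within each pair and the velocity along $k_y$ both vanish as $(V_c-V)^{1/2}$. At $V=V_c$ each pair forms a hybrid point, with low-energy dispersion $Z_0^{-1}(Z_1^2\sin^2k_x+Z_2^2q^4/4)^{1/2}$. For $V>V_c$ the many-body gap is $\frac J2(V-V_c)$, up to a relative error that vanishes at weak coupling. In an experiment, $h$ is a resonant coupling between the two hyperfine states. It would be held fixed while a Feshbach resonance sweeps $V$ through $V_c$.

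The results also clarify the threshold of Ref. [6]. Its order parameter $\Delta$ acts as a field along $\sigma_x$, and the uniform mean-field equation reaches $\Delta=2t$ at $V=4t/J\approx5.9t$. This is where the tangent to the exact critical line meets $h=0$. The assumed order is absent there, however. For $L=24$ and $V=5.88t$, Eq. (3) limits the root mean square of $VM_x/2L^2$ to $0.61t$, and the bound tends to zero as $L$ grows.

In summary, on-site repulsion merges the Dirac points of this lattice gas in a transverse field, and drives it from a semimetal through hybrid points into a gapped insulator. The spontaneous in-plane ferromagnetism previously invoked for this transition has no long-range order at any coupling. Statement (A) holds for all $V$, whereas (B) requires $|V|<V_0$, a small constant that we have not evaluated. How the merging line meets the spin-vortex phase at strong coupling remains open.

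---

[1] A. H. Castro Neto *et al.*, Rev. Mod. Phys. **81**, 109 (2009).

[2] G. Montambaux, F. Piéchon, J.-N. Fuchs, and M. O. Goerbig, Phys. Rev. B **80**, 153412 (2009).

[3] L. Tarruell *et al.*, Nature **483**, 302 (2012).

[4] B. Uchoa, M. M. Elsayed, V. N. Kotov, Y. Shao, and D. N. Basov, arXiv:2607.20627.

[5] N. Goldman *et al.*, Phys. Rev. Lett. **103**, 035301 (2009).

[6] L. Wang and L. Fu, arXiv:1209.1890.

[7] B. Dóra, I. F. Herbut, and R. Moessner, arXiv:1305.7320.

[8] B. Roy and M. S. Foster, Phys. Rev. X **8**, 011049 (2018).

[9] F. Parisen Toldin, M. Hohenadler, F. F. Assaad, and I. F. Herbut, arXiv:1411.2502; M. Kawano and C. Hotta, arXiv:2208.09902; *Weyl semimetallic, Néel, spiral, and vortex states in the Rashba-Hubbard model*, arXiv:2501.01590.

[10] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **293**, 301 (2010).

[11] A. Giuliani, V. Mastropietro, and M. Porta, arXiv:1803.11213.

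[12] V. Mastropietro, arXiv:1405.6844; see also A. Giuliani, V. Mastropietro, and M. Porta, arXiv:1907.00682.

[13] W. De Roeck and M. Salmhofer, arXiv:1712.00977; M. B. Hastings, J. Math. Phys. **60**, 042201 (2019).

[14] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994).

[15] Y. Zhang and N. Paul, arXiv:2612.29534.

[16] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, *ibid.* **108**, 437 (1987); M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000).

[17] G. Benfatto, A. Giuliani, and V. Mastropietro, Ann. Henri Poincaré **7**, 809 (2006).

[18] W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008); J.-B. Bru and W. de Siqueira Pedra, Math. Models Methods Appl. Sci. **27**, 1963 (2017).
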